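\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\L}{\mathbb{L}}
\renewcommand{\c}{\vec{c}}
\newcommand{\x}{\vec{x}}
\newcommand{\y}{\vec{y}}
\newcommand{\z}{\vec{z}}
\newcommand{\w}{\vec{\omega}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
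\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\Dfd}{\mathsf{D}^{\rm fd}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\REnd}{\mathbf{R}End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\vect}{\mathsf{vect}}
\DeclareMathOperator{\CM}{\mathsf{CM}}

\begin{document}

\title[Cluster tilting for Geigle-Lenzing planes]{The higher representation type of\\ Geigle-Lenzing projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herschend, Iyama, Minamoto and Oppermann asked which Geigle-Lenzing complete intersections $(R,\L)$ of dimension $d+1$ are $d$-Cohen-Macaulay finite. For $d=1$ the answer is the list of domestic weight types. We find the list for $d=2$, apart from the Calabi-Yau types. We prove that $2$-Cohen-Macaulay finiteness, $2$-vector bundle finiteness and the existence of a non-commutative crepant resolution of the Veronese subring $R^{(\w)}$ are equivalent. They hold exactly when $(R,\L)$ is Fano and the coordinate divisors of $\Spec R^{(\w)}$ have rational singularities, a condition that fails for precisely $72$ Fano weight types. For existence, we construct cluster tilting subcategories layer by layer in a Calabi-Yau completion, by a method that works in every dimension. For non-existence, we give an obstruction to non-commutative crepant resolutions of arbitrary graded Gorenstein threefolds.
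\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Geigle-Lenzing complete intersections and higher representation type}

A weighted projective line has finitely many indecomposable vector bundles up to degree shift exactly when it is domestic \cite{GL}. This means that it has at most two weights, or that its weights are
\[(2,2,p),\quad(2,3,3),\quad(2,3,4)\quad\mbox{or}\quad(2,3,5).\]
The purpose of this paper is to find the counterpart of this list for surfaces.

The setting is due to Herschend, Iyama, Minamoto and Oppermann \cite{HIMO}. Let $k$ be an algebraically closed field of characteristic zero. Take linear forms $\ell_1,\ldots,\ell_n\in k[T_0,\ldots,T_d]$ in general position and weights $p_1,\ldots,p_n\ge2$. The associated \emph{Geigle-Lenzing} (\emph{GL}) \emph{complete intersection} is the pair
\[R=k[T_0,\ldots,T_d,X_1,\ldots,X_n]/(X_i^{p_i}-\ell_i)_i,\qquad
\L=\langle\x_1,\ldots,\x_n,\c\rangle/\langle p_i\x_i-\c\rangle_i,\]
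where $\deg X_i=\x_i$ and $\deg T_j=\c$. It defines a smooth stack $\X$ of dimension $d$, the \emph{GL projective space}. Put
\[\w=(n-d-1)\c-\sum_{i=1}^n\x_i,\qquad R^{(\w)}=\bigoplus_{\ell\in\Z}R_{\ell\w}.\]
The pair $(R,\L)$ is \emph{Fano}, \emph{Calabi-Yau} or \emph{anti-Fano} according as $\sum_i1/p_i$ is greater than, equal to or less than $n-d-1$.

Higher Auslander-Reiten theory supplies the notion of finite type. One calls $(R,\L)$ \emph{$d$-CM finite} if the category $\CM^{\L}R$ of graded Cohen-Macaulay modules has a $d$-cluster tilting subcategory with finitely many indecomposable objects up to degree shift. One calls $\X$ \emph{$d$-VB finite} if the same holds for the category $\vect\X$ of vector bundles. The central questions of \cite{HIMO} ask when these properties hold. They also ask how these properties are related to the Fano condition, to $d$-tilting objects, and to non-commutative crepant resolutions (NCCRs) of $R^{(\w)}$ in the sense of Van den Bergh \cite{V}.

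For $d=2$, it is shown in \cite{HIMO} that $(R,\L)$ is $2$-CM finite when $n\le3$, and for the weights
\[(2,2,p,q),\quad(2,3,r,p),\quad(3,3,r,s),\quad(2,2,2,2,2)\qquad(r,s\le5).\]
It is also shown there that $\underline{\CM}^{\L}R$ has no $2$-tilting object for the Fano weights $(2,5,5,5)$ and $(2,3,9,9)$. A theorem of Dao \cite{Da} rules out NCCRs when $R^{(\w)}$ is a factorial isolated hypersurface singularity, as it is for $(2,3,7,41)$. Related constructions of tilting bundles and NCCRs are due to Chan \cite{Ch}, Tomonaga \cite{To} and Hanihara-Nakajima \cite{HN}. Quivers for the field theories attached to the series $(2,3,6,p)$, $(2,4,4,p)$ and $(3,3,3,p)$ appear in the physics literature \cite{CDG}.

\subsection{Our results}

Our main result is the following classification. Weights are listed in increasing order.

\begin{theorem}[Theorem~\ref{classification}]\label{main}
Let $(R,\L)$ be a GL complete intersection with $d=2$ which is not Calabi-Yau. The following conditions are equivalent.
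\begin{itemize}
\item[(a)] $(R,\L)$ is $2$-CM finite.
\item[(b)] $\X$ is $2$-VB finite.
\item[(c)] $R^{(\w)}$ has an NCCR.
\item[(d)] $(R,\L)$ is Fano, and $(R/(X_i))^{(\w)}$ has rational singularities for every $i$.
\item[(e)] Either $n\le3$, or the weights belong to one of the series
\[(2,2,p,q),\quad(2,3,r,p)\ \mbox{with }r\le6,\quad(2,4,4,p),\quad(3,3,3,p),\quad(2,2,2,2,p),\]
or they are bounded componentwise by one of
\begin{gather*}
(2,3,7,20),\quad(2,3,8,14),\quad(2,4,5,14),\quad(2,4,6,10),\\
(3,3,4,8),\quad(3,3,5,5),\quad(2,2,2,3,3).
\end{gather*}
\end{itemize}
\end{theorem}

In particular, these properties do not depend on the linear forms. In contrast with the case $d=1$, they do not follow from the Fano condition.

\begin{corollary}[Theorem~\ref{classification}]\label{72}
Exactly $72$ Fano weight types with $d=2$ fail the conditions of Theorem~\ref{main}. For these types $\X$ has no $2$-tilting bundle, and $\underline{\CM}^{\L}R$ has no $2$-tilting object.
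\end{corollary}

The cluster tilting subcategories in \cite{HIMO} come from explicit tilting objects whose endomorphism algebras have global dimension at most $d$. We do not look for such objects. Instead we pass to the Calabi-Yau completion of $\underline{\CM}^{\L}R$, filter its perfect derived category by thick subcategories, and show that each layer is generated by an object without positive self-extensions. Silting reduction assembles these objects into a silting object, which yields a cluster tilting subcategory. The main technical step is a pair of degree estimates for the layers of a tensor product with a quiver of type $\A$ (Proposition~\ref{reduction}). It also gives the following result in arbitrary dimension.

\begin{theorem}[Theorem~\ref{all d}]
Let $d\ge1$ and $n=d+2$. If $\sum_{i=1}^n\frac1{p_i-1}\ge2$, then $(R,\L)$ is $d$-CM finite, $\X$ is $d$-VB finite and $R^{(\w)}$ has an NCCR.
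\end{theorem}

The non-existence half of Theorem~\ref{main} is a special case of a general obstruction.

\begin{theorem}[Theorem~\ref{obstruction}]
Let $S$ be a positively graded normal Gorenstein domain of dimension three which has an NCCR. If a prime divisor of $\Spec S$ is fixed pointwise by an element of $\Gm$ acting non-trivially on $S$, then its normalization has rational singularities.
\end{theorem}

For $d=2$, outside the $18$ Calabi-Yau types, the conditions are now related as follows.
\[\begin{array}{ccccccc}
\mbox{$2$-tilting object in $\underline{\CM}^{\L}R$}&&\mbox{$2$-tilting bundle}\\
\Downarrow&&\Downarrow\\
\mbox{$2$-CM finite}&\Longleftrightarrow&\mbox{$2$-VB finite}&\Longleftrightarrow&\mbox{NCCR}&\underset{\not\Longleftarrow}{\Longrightarrow}&\mbox{Fano}
\end{array}\]
This does not settle all the questions of \cite{HIMO}. Our construction does not produce $2$-tilting objects, and for $d\ge3$ we prove only a sufficient condition.

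\begin{problem}
Can the two vertical implications be reversed? What replaces condition {\rm(d)} when $d\ge3$?
\end{problem}

\section{Preliminaries}

This section collects the known results that we use. We write $D=\Hom_k(-,k)$. Tensor products over dg algebras are derived. A complex is \emph{$s$-connective} if its cohomology lies in degrees at most $-s$. An object $P$ of a triangulated category is \emph{presilting} if $\Hom(P,P[i])=0$ for all $i>0$, and \emph{silting} if in addition it generates the category as a thick subcategory. An \emph{NCCR} of a normal Gorenstein domain $S$ is an algebra $\End_S(M)$, with $M\neq0$ reflexive, which is maximal Cohen-Macaulay over $S$ and has finite global dimension.

\subsection{Cohen-Macaulay representations}

We identify $\underline{\CM}^{\L}R$ with the graded singularity category of $R$. The following facts are proved in \cite[\S\S3.1--3.4, 4.2]{HIMO}.

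\begin{theorem}\label{known}
Let $(R,\L)$ be a GL complete intersection.
\begin{itemize}
\item[(a)] The category $\underline{\CM}^{\L}R$ has the Serre functor $(\w)[d]$. It is generated by the objects $k(-\z)$ with $0\le\z\le d\c+2\w$.
\item[(b)] There is a triangle equivalence $\underline{\CM}^{\L}R\simeq\Db(\md A^{\rm CM})$, where $A^{\rm CM}$ is a finite dimensional algebra of finite global dimension. For $n=d+2$ one has $A^{\rm CM}=\bigotimes_ik\A_{p_i-1}$.
\item[(c)] The algebras $k\A_2\otimes k\A_2$ and $k\A_2\otimes k\A_3$ are derived equivalent to path algebras of type $\mathbb D_4$ and $\mathbb E_6$ respectively.
\item[(d)] Let $d\ge1$. If $(R,\L)$ is $d$-CM finite and not Calabi-Yau, then $\X$ is $d$-VB finite and $R^{(\w)}$ has an NCCR given by a Cohen-Macaulay module.
\end{itemize}
\end{theorem}

Define the \emph{height} $h\colon\L\to\mathbb Q$ by $h(\x_i)=2/p_i$ and $h(\c)=2$. Put $\phi=-h(\w)$, so that $(R,\L)$ is Fano if and only if $\phi>0$. For $I\subset\{1,\ldots,n\}$ put $e(I)=\sum_{i\in I}(1-2/p_i)$.

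\begin{lemma}\label{Tate}
Let $n\ge d+2$, and assume that there is a non-zero morphism $k\to k(-\y)[j]$ in $\underline{\CM}^{\L}R$. Then there is an element $\vec u=\sum_{i\in I}\x_i+b\c$ with $b\ge0$ for which one of the following holds.
\begin{itemize}
\item[(1)] $\y=\vec u$ and $j=h(\y)+e(I)$.
\item[(2)] $\y=-\w-\vec u$ and $j=h(\y)+d-\phi-e(I)$.
\end{itemize}
\end{lemma}

\begin{proof}
Morphisms in the singularity category are computed by the cone of $\RHom_R(k,R)\otimes^{\mathbf L}_Rk\to\RHom_R(k,k)$ \cite[Chapter 6]{Bu}, and $\RHom_R(k,R)=k(-\w)[-d-1]$. Hence $\Tor_j^R(k,k)_{\y}\ne0$ or $\Tor^R_{d-j}(k,k)_{-\w-\y}\ne0$. By the Tate resolution \cite[\S2.3]{HIMO}, the degrees occurring in $\Tor_r^R(k,k)$ are the elements $\vec u$ with $r=\#I+2b=h(\vec u)+e(I)$.
\end{proof}

\subsection{Calabi-Yau completions}\label{CY}

Let $A$ be a finite dimensional algebra of finite global dimension. Put $\DD=\Db(\md A)$, let $\nu$ be its Serre functor, and let $\Phi=\nu^{-1}[d]$. Choose a bounded complex $\Theta$ of projective bimodules which represents $\Phi$. The tensor algebra
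\[\Gamma=\Gamma(A)=A\oplus\Theta\oplus(\Theta\otimes_A\Theta)\oplus\cdots\]
is the \emph{$(d+1)$-Calabi-Yau completion} of $A$. We call its tensor grading the \emph{weight}. For $X\in\DD$ we abbreviate $X\otimes_A\Gamma$ to $X\Gamma$. Thus
\begin{equation}\label{Hom in per}
\Hom_{\per\Gamma}(X\Gamma,Y\Gamma)=\bigoplus_{\ell\ge0}\Hom_{\DD}(X,\Phi^\ell Y).
\end{equation}
We use the following results.
\begin{itemize}
\item[(K1)] \cite[\S\S3, 4]{Ke} The dg algebra $\Gamma$ is homologically smooth and bimodule $(d+1)$-Calabi-Yau. In particular, the category $\Dfd(\Gamma)$ of dg modules with finite dimensional total cohomology lies in $\per\Gamma$, and $\Hom(N,M)\simeq D\Hom(M,N[d+1])$ for $N\in\Dfd(\Gamma)$ and $M\in\per\Gamma$.
\item[(K2)] \cite[\S4]{Ke} Calabi-Yau completion is compatible with Morita equivalences and localizations. If the dg quotient of $\DD$ by $\thick\{X_1,\ldots,X_N\}$ is Morita equivalent to $A'$, then $\per\Gamma(A)/\thick\{X_1\Gamma,\ldots,X_N\Gamma\}$ is equivalent to $\per\Gamma(A')$ up to direct summands, compatibly with the functors from $\DD$.
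\item[(AG)] \cite[2.1]{Am}, \cite[2.2]{Gu} Let $\Gamma'$ be a homologically smooth, bimodule $(d+1)$-Calabi-Yau and $0$-connective dg algebra with $\dim H^0\Gamma'<\infty$. Then $\Gamma'$ is a $d$-cluster tilting object in $\per\Gamma'/\Dfd(\Gamma')$.
\end{itemize}
We also need Drinfeld's description of dg quotients \cite{Dr}. In the quotient by an object $P$, the derived endomorphism complex of an object $X$ is
\begin{equation}\label{Drinfeld}
\Cone\bigl(\RHom(P,X)\otimes_{\REnd(P)}\RHom(X,P)\to\REnd(X)\bigr).
\end{equation}

\section{Layered dg algebras and cluster tilting subcategories}

In this section we reduce $d$-CM finiteness to a condition which can be checked one layer at a time. For a dg algebra $B$, a \emph{$B$-ring} is a dg algebra $\cA=\bigoplus_{w\ge0}\cA_w$ with an additional weight grading such that $\cA_0=B$. For instance, $\Gamma(A)$ is an $A$-ring.

\begin{definition}[Layered rings]
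Let $\cA$ be a $B$-ring. A sequence $X_1,\ldots,X_N$ in $\per B$ is \emph{$\cA$-admissible} if, for each $j$, the object $X_j\otimes_B\cA$ is presilting in
\[\per\cA/\thick\{X_i\otimes_B\cA\mid i<j\}.\]
We call $\cA$ \emph{layered} if some $\cA$-admissible sequence generates $\per B$.
\end{definition}

A $0$-connective $B$-ring is layered, by the sequence consisting of $B$ alone. The aim of this section is the following result.

\begin{theorem}\label{layered implies finite}
Let $(R,\L)$ be a Fano GL complete intersection with $d\ge1$ and $n\ge d+2$. If $\Gamma(A^{\rm CM})$ is layered, then $(R,\L)$ is $d$-CM finite.
\end{theorem}

Put $A=A^{\rm CM}$, so that $\DD=\underline{\CM}^{\L}R$ and $\Phi=(-\w)$. By Lemma~\ref{Tate} and Theorem~\ref{known}(a), for $X,Y\in\DD$ there is a constant $C$ such that
\begin{equation}\label{strip}
\Hom_{\DD}(X,\Phi^\ell Y[j])\ne0\ \Longrightarrow\ |j+\phi\ell|\le C.
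\end{equation}
Since $\phi>0$, it follows from \eqref{Hom in per} that the spaces $\Hom(M,N[j])$ in $\per\Gamma$ are finite dimensional and vanish for $j\gg0$.

The first step is a form of silting reduction \cite{AI,IY}, close to the universal extensions of Hille-Perling \cite{HP}. We include the proof because we need to keep the weight grading.

\begin{lemma}\label{silting}
Under the assumptions of Theorem~\ref{layered implies finite}, $\per\Gamma$ has a silting object which is a weight graded perfect dg module.
\end{lemma}

\begin{proof}
Let $X_1,\ldots,X_N$ be an admissible generating sequence. Assume inductively that $\thick\{X_i\Gamma\mid i<j\}$ has a graded silting object $P$. Take a shift $M$ of $X_j\Gamma$ such that $\Hom(P,M[i])=0$ for all $i>0$.

Suppose that $\Hom(M,P[s])\ne0$ for some $s>0$, and take $s$ maximal. A homogeneous basis of this space gives a left $(\add P[s])$-approximation, and hence a triangle of graded modules
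\[P'[s-1]\to M'\to M\to P'[s].\]
Then $\Hom(P,M'[i])=0$ for $i>0$, and $\Hom(M',P[i])=0$ for $i\ge s$. Moreover $M'\simeq M$ modulo $\thick P$. After finitely many such steps we may assume that $\Hom(P,M[i])=0=\Hom(M,P[i])$ for all $i>0$.

Let $f\colon M\to M[i]$ with $i>0$. By admissibility, $f$ factors through an object $L\in\thick P$. By \cite[\S2]{AI} there is a triangle $L'\to L\to L''\to L'[1]$ in which $L'$ is an iterated extension of objects in $\add P[t]$ with $t\le0$, and $L''$ is an iterated extension of objects in $\add P[t]$ with $t>0$. Since $\Hom(M,L'')=0=\Hom(L',M[i])$, we get $f=0$. Thus $P\oplus M$ is a graded silting object in $\thick\{X_i\Gamma\mid i\le j\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{layered implies finite}]
Let $P$ be as in Lemma~\ref{silting}. The dg algebra $\REnd(P)$ is Morita equivalent to $\Gamma$, so it satisfies the assumptions of (AG). Hence $P$ is $d$-cluster tilting in $\CC=\per\Gamma/\Dfd(\Gamma)$.

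As $P$ is graded and perfect, its weight components $P_w$ lie in $\DD$ and vanish for $w\ll0$, and $P_w\otimes_A\Theta\to P_{w+1}$ is an isomorphism for $w\gg0$. Therefore $P\simeq T\Gamma$ in $\CC$, where $T=P_w$ for some large $w$.

For $Y\in\DD$, the morphisms in the sequence $Y\Gamma\to(\Phi^{-1}Y)\Gamma\to(\Phi^{-2}Y)\Gamma\to\cdots$ have cones in $\Dfd(\Gamma)$. For $N\in\Dfd(\Gamma)$ and $m\gg0$, (K1) and \eqref{strip} give
\[\Hom(N,(\Phi^{-m}Y)\Gamma)\simeq D\Hom_{\DD}(\Phi^{-m}Y,N[d+1])=0.\]
Thus this sequence computes morphisms in the Verdier quotient, and
\[\Hom_{\CC}(X\Gamma,Y\Gamma)=\varinjlim_m\Hom(X\Gamma,(\Phi^{-m}Y)\Gamma)=\bigoplus_{\ell\in\Z}\Hom_{\DD}(X,\Phi^\ell Y).\]
In other words, the orbit category $\DD/\Phi$ is a full subcategory of $\CC$.

Put $\UU=\add\{\Phi^\ell T\mid\ell\in\Z\}$. An object $X\in\DD$ lies in $\UU$ if and only if $X\Gamma\in\add_{\CC}P$. So $\UU$ inherits the two orthogonality conditions of a $d$-cluster tilting subcategory. It is functorially finite by \eqref{strip}. Its preimage in $\CM^{\L}R$ is $\add\{T(\ell\w),R(\x)\mid\ell\in\Z,\ \x\in\L\}$, which is the required subcategory.
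\end{proof}

We close this section with two ways of producing admissible sequences.

\begin{lemma}\label{induction}
Let $A$ and $A'$ be as in Section~\ref{CY}, where $A'=0$ is allowed. Let $X_1,\ldots,X_N$ be a $\Gamma(A)$-admissible sequence such that $\DD/\thick\{X_1,\ldots,X_N\}$ is triangle equivalent to $\Db(\md A')$. If $\Gamma(A')$ is layered, then so is $\Gamma(A)$.
\end{lemma}

\begin{proof}
The dg quotient has a tilting object with endomorphism algebra $A'$, so it is Morita equivalent to $A'$. Lift an admissible generating sequence for $\Gamma(A')$ to $\DD$, and append it to $X_1,\ldots,X_N$. The resulting sequence is admissible by (K2).
\end{proof}

The next count is modelled on Kuznetsov's pseudoheight \cite{Ku}.

\begin{lemma}\label{cycles}
Let $X_1,\ldots,X_N\in\DD$. Assume that $\sum_{s=1}^r(1-j_s)>0$ whenever $r\ge1$ and there are non-zero morphisms
\[X_{i_{s-1}}\to\Phi^{\ell_s}X_{i_s}[j_s]\qquad(1\le s\le r)\]
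with $\ell_s\ge0$ and $i_0=i_r$. Then the sequence is $\Gamma$-admissible.
\end{lemma}

\begin{proof}
Compute the tensor product in \eqref{Drinfeld} with the bar resolution. We obtain an exhaustive increasing filtration whose subquotients are sums of tensor products of morphism complexes along closed chains. A chain of length $r$ is shifted by $[r-1]$. By \eqref{Hom in per}, its cohomology lies in degrees $\sum_sj_s-(r-1)\le0$.
\end{proof}

\section{Tensor products with quivers of type $\A$}

In this section we show how to remove a tensor factor $k\A_{a-1}$, where $a\ge2$. For a path algebra $H$, we write $\tau^{-1}$ both for the functor $\nu^{-1}[1]$ and for the complex of bimodules which represents it. For a real number $t$, put
\[\br t=\lfloor t\rfloor+\lceil t\rceil.\]
This function is non-decreasing, and $\br{t+1}=\br t+2$. For integers $m\ge0$ we have
\begin{equation}\label{bracket}
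\br{m/a}\ge\frac{2(m+1)}a-1\qquad\mbox{and}\qquad\frac m{a-1}\le\br{m/a}\le m.
\end{equation}
We say that a $B$-ring $\cA$ is \emph{built from} a set of dg $B$-bimodules if each $\cA_w$ with $w>0$ is a finite iterated extension, in the derived category of bimodules, of objects $G[i]$ with $G$ in the set and $i\ge0$.

\begin{proposition}\label{reduction}
Let $B'$ be a finite dimensional algebra, and let $\mathcal I$ be a set of pairs $(m,G)$ consisting of an integer $m\ge0$ and a complex $G$ of $B'$-bimodules. Put
\[\kappa_a(m_1,\ldots,m_r)=\max\Bigl\{\sum_{s=1}^r\br{m_s/a},\ \bigl\langle(m_1+\cdots+m_r+r-1)/a\bigr\rangle\Bigr\}.\]
Assume that every $B'$-ring built from the bimodules
\begin{equation}\label{words}
G_1\otimes_{B'}\cdots\otimes_{B'}G_r[\kappa_a(m_1,\ldots,m_r)]\qquad(r\ge1,\ (m_s,G_s)\in\mathcal I)
\end{equation}
is layered. Then every $(k\A_{a-1}\otimes B')$-ring built from the bimodules $\tau^{-m}\otimes G$ with $(m,G)\in\mathcal I$ is layered.
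\end{proposition}

The proof needs some notation and a lemma. Identify $\Db(\md k\A_{a-1})$ with the stable category of graded $k[x]/(x^a)$-modules, and put $S_i=k(i)$ for $i\in\Z$. Then $\tau^{-1}S_i=S_{i+1}$ and $\tau^{-a}\simeq[2]$. Moreover
\begin{equation}\label{simples}
\RHom(S_i,S_{i+m})=\begin{cases}k[2q-\varepsilon]&\mbox{if $m=aq-\varepsilon$ with $\varepsilon\in\{0,1\}$,}\\0&\mbox{otherwise.}\end{cases}
\end{equation}
The objects $S_1,\ldots,S_{a-1}$ generate the category. Fix $1\le j\le a-1$. Let $\pi$ be the projection onto $\thick\{S_1,\ldots,S_{j-1}\}$ given by the right adjoint of the inclusion, and let $Q=\Cone(\pi\to{\rm id})$. Note that $QS_j=S_j$ by \eqref{simples}.

\begin{lemma}\label{estimate}
The complex
\[K=\RHom(S_j,\,Q\,\tau^{-m_1}\pi\,\tau^{-m_2}\pi\cdots\pi\,\tau^{-m_r}S_j)[r-1]\]
is $\kappa_a(m_1,\ldots,m_r)$-connective.
\end{lemma}

\begin{proof}
(i) We show that $K$ is $\sum_s\br{m_s/a}$-connective. Since $\tau^{-a}\simeq[2]$, we may assume that $0\le m_s<a$. The sum is then the number of non-zero $m_s$.

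Let $M(i,i')$ be the uniserial module with composition factors $S_{i+1},\ldots,S_{i'}$. Its top is $S_{i'}$, and $M(i,i')[1]=M(i',i+a)$. Put $M=M(0,j)$. The complex $\RHom(M,S_i)$ equals $k[2q]$ for $i=j+aq$, equals $k[2q-1]$ for $i=aq$, and vanishes otherwise. So $M$ is left orthogonal to $S_1,\ldots,S_{j-1}$, and
\[\RHom(S_j,Q-)\simeq\RHom(M,-).\]
Let $\XX_c$ be the extension closure of the $S_i$ with $i>c$. Then $\RHom(M,-)$ takes $0$-connective values on $\XX_{j-1}$, and $1$-connective values on $\XX_j$.

We have $\pi S_i=S_i$ for $1\le i<j$ and $\pi S_i=0$ for $j\le i<a$. Since $S_a=M(0,a-1)[1]$, we also have $\pi S_a=M(0,j-1)[1]=M(j-1,a)$. Together with $S_{i+a}=S_i[2]$, this gives $\pi\XX_{j-1}\subset\XX_{j-1}$. Hence $\tau^{-m_1}\pi\cdots\pi\tau^{-m_r}S_j$ lies in $\XX_{j-1+m_1}$. Therefore $K$ is $(r-1)$-connective, and it is $r$-connective if $m_1\neq0$. This proves (i).

(ii) Put $m=\sum_sm_s$. We show that $K$ is $\br{(m+r-1)/a}$-connective.

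Replace each $\pi$, including the one in $Q$, by its reduced bar resolution. This filters $K$ by tensor products along closed chains
\[\bigotimes_{t=1}^N\RHom(S_{i_{t-1}},\tau^{-m'_t}S_{i_t})\,[N-1],\qquad i_0=i_N=j,\]
where $N\ge r$ and $(m'_t)$ is obtained from $(m_s)$ by inserting zeros. For a non-zero term write $i_t+m_t'-i_{t-1}=aq_t-\varepsilon_t$ as in \eqref{simples}. Put $q=\sum_tq_t$, and let $z$ be the number of $t$ with $\varepsilon_t=0$. The term is $k[2q-1+z]$. Adding up the equations gives $m=aq-(N-z)$, and so $m+r-1\le aq+z-1$. Hence
\[\br{(m+r-1)/a}\le2q+\br{(z-1)/a}\le2q+z-1.\]
The last inequality is \eqref{bracket} for $z\ge1$, and it is an equality for $z=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduction}]
Let $\cA$ be such a ring. By a Morita equivalence we replace its weight zero part by $B=\REnd(S_1\oplus\cdots\oplus S_{a-1})\otimes B'$. Let $e_i$ be the idempotent corresponding to $S_i$, and put $f=e_1+\cdots+e_{j-1}$. Let $\cA^{(j)}$ be the derived endomorphism algebra of $e_j\cA$ in the dg quotient by $f\cA$. By \eqref{Drinfeld}, as a weight graded $B'$-bimodule it is $e_jEe_j$, where
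\[E=\Cone(\cA f\otimes_{f\cA f}f\cA\to\cA).\]

Write $\cA=B\oplus\cA_+$. The reduced bar resolution relative to $fBf$ expresses $\cA f\otimes_{f\cA f}f\cA$ as the total complex of the terms
\[\cA f\otimes_{fBf}(f\cA_+f)^{\otimes s}\otimes_{fBf}f\cA\,[s]\qquad(s\ge0).\]
Filter $E$ by the number $r$ of factors $\cA_+$. This filtration is finite in each weight. The bimodule $Bf\otimes_{fBf}fB$ represents $\pi\otimes{\rm id}$, and the cone of its map to $B$ represents $Q\otimes{\rm id}$. We denote these two bimodules by $\pi$ and $Q$ again. The subquotient for $r=0$ is $Q$. For $r\ge1$ it is
\[Q\otimes_B\cA_+\otimes_B\pi\otimes_B\cA_+\otimes_B\cdots\otimes_B\pi\otimes_B\cA_+\otimes_BQ\,[r-1].\]

Since $e_jQe_j\simeq B'$, the dg algebra $\cA^{(j)}$ is quasi-isomorphic to a $B'$-ring. Its components of positive weight are iterated extensions of non-negative shifts of the bimodules $K\otimes_k(G_1\otimes_{B'}\cdots\otimes_{B'}G_r)$, with $K$ as in Lemma~\ref{estimate}. By that lemma, $\cA^{(j)}$ is built from the bimodules \eqref{words}. So it has an admissible generating sequence $X_{j,1},X_{j,2},\ldots$ in $\per B'$. The objects $S_j\otimes X_{j,t}$, ordered lexicographically, form an $\cA$-admissible generating sequence.
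\end{proof}

Here is a first application.

\begin{theorem}\label{all d}
Let $d\ge1$ and $n=d+2$, and assume that $\sum_i\frac1{p_i-1}\ge2$. Then $(R,\L)$ is $d$-CM finite, $\X$ is $d$-VB finite and $R^{(\w)}$ has an NCCR.
\end{theorem}

\begin{proof}
We have $2/p\ge1/(p-1)$, with equality only for $p=2$. Since $n\ge3$, it follows that $(R,\L)$ is Fano.

The weight $\ell$ part of $\Gamma(A^{\rm CM})$ is $(\tau^{-\ell})^{\otimes n}[-2\ell]$. Put $\theta_i=\sum_{j\le i}\frac1{p_j-1}-2$. We claim that every $(\bigotimes_{j>i}k\A_{p_j-1})$-ring built from the bimodules $(\tau^{-\ell})^{\otimes(n-i)}[s]$ with $\ell\ge1$ and $s\ge\theta_i\ell$ is layered. For $i=n$ such a ring is $0$-connective. Proposition~\ref{reduction} passes from $i$ to $i-1$, because $\kappa_{p_i}(m_1,\ldots,m_r)\ge\sum_sm_s/(p_i-1)$ by \eqref{bracket}. The case $i=0$ shows that $\Gamma(A^{\rm CM})$ is layered. Now apply Theorems~\ref{layered implies finite} and \ref{known}(d).
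\end{proof}

\section{Construction of $2$-cluster tilting subcategories}

From now on $d=2$. In this section we prove the existence half of the classification.

\begin{theorem}\label{existence}
If the weights are as in Theorem~\ref{main}(e), then $(R,\L)$ is $2$-CM finite.
\end{theorem}

We raise one weight at a time, treating the cases $n=4$ and $n=5$ separately.

\subsection{Four weights}

Let $H$ be one of the following path algebras, with the associated function $\beta$.
\[\begin{array}{|c||c|c|c|}\hline
H&k\A_{b-1}&k\mathbb D_4&k\mathbb E_6\\ \hline
\beta(\ell)&\br{\ell/b}&\lfloor\ell/3\rfloor&\lfloor\ell/6\rfloor\\ \hline
\end{array}\]
We give $\mathbb E_6$ an orientation which is invariant under the symmetry of the diagram.

\begin{lemma}\label{last factor}
Every $H$-ring built from bimodules $\tau^{-\ell}[s]$ with $\ell\ge0$ and $s+\beta(\ell)\ge0$ is layered.
\end{lemma}

\begin{proof}
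In type $\A$, apply Proposition~\ref{reduction} with $B'=k$. The complexes \eqref{words} are $0$-connective by the first term in the definition of $\kappa_b$.

In the other two cases $\tau^{-3}H\simeq H[1]$ and $\tau^{-6}H\simeq H[1]$ respectively, and $\tau^{-1}$ preserves $0$-connective complexes. Hence $\tau^{-\ell}$ is $\beta(\ell)$-connective, and the ring itself is $0$-connective.
\end{proof}

\begin{proposition}\label{step}
Let $p,a\ge2$, and put $A_p=k\A_{p-1}\otimes k\A_{a-1}\otimes H$. Assume that
\begin{equation}\label{word condition}
\kappa_a(\ell_1,\ldots,\ell_r)+\beta(\ell_1+\cdots+\ell_r)\ge(p-2)N
\end{equation}
whenever $\ell_s\in\{pn_s-1,pn_s\}$ with $n_s\ge1$, and $N=\sum_sn_s$. If $\Gamma(A_{p-1})$ is layered, then so is $\Gamma(A_p)$. For a given $N$, the inequality \eqref{word condition} follows from
\begin{equation}\label{star}
\br{(pN-1)/a}+\beta((p-1)N)\ge(p-2)N.
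\end{equation}
\end{proposition}

\begin{proof}
Put $B=k\A_{a-1}\otimes H$. For $A_p$ we have $\Phi=(\tau^{-1}\otimes\tau^{-1}\otimes\tau^{-1})[-1]$. The derived endomorphism algebra $\cA$ of $(S_1\otimes B)\Gamma$ is quasi-isomorphic to a $B$-ring whose weight $\ell$ part is
\[\RHom(S_1,S_{1+\ell})\otimes(\tau^{-\ell}\otimes\tau^{-\ell})[-\ell].\]
By \eqref{simples}, this equals $(\tau^{-\ell}\otimes\tau^{-\ell})[-(p-2)q]$ if $\ell\in\{pq-1,pq\}$, and it vanishes otherwise. By Proposition~\ref{reduction} and Lemma~\ref{last factor}, the assumption \eqref{word condition} implies that $\cA$ is layered.

Thus $\thick(S_1\otimes B)$ is generated by a $\Gamma(A_p)$-admissible sequence. The quotient by this subcategory is $\Db(\md A_{p-1})$, so Lemma~\ref{induction} applies. The last assertion holds because $\sum_s\ell_s+r\ge pN$ and $\sum_s\ell_s\ge(p-1)N$.
\end{proof}

\begin{proposition}\label{four}
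The ring $\Gamma(A^{\rm CM})$ is layered for all weights in Theorem~\ref{main}(e) with $n=4$, except possibly $(3,3,5,5)$.
\end{proposition}

\begin{proof}
We use Theorem~\ref{known}(b)(c) and Proposition~\ref{step}. An induction on $p$ starts with $A_1=0$.

(i) Consider the weights $(2,a,b,p)$, and take $H=k\A_{b-1}$. By \eqref{bracket}, the left side of \eqref{star} minus the right side is an integer which is at least
\[N\Delta+\frac2b-2,\qquad\mbox{where}\quad\Delta=\frac{2p}a+\frac{2(p-1)}b-p+2.\]
Hence \eqref{star} holds if $N\Delta>1-2/b$. This is true for all $N\ge1$ when
\[\frac2a+\frac2b+\frac1p>1.\]
Induction on $p$ now covers $(2,2,b,p)$, $(2,3,b,p)$ with $b\le6$, $(2,4,4,p)$, and $(2,3,7,p)$ with $p\le20$.

(ii) For $(2,4,5,p)$ with $p\le14$, take $(a,b)=(4,5)$ in (i). The condition $N\Delta>1-2/b$ reads $N(16-p)>6$. Eight pairs $(p,N)$ remain, and for each of them \eqref{star} is an equality:
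\[\begin{array}{|c||c|c|c|c|c|c|c|c|}\hline
p&10&11&12&13&13&14&14&14\\ \hline
N&1&1&1&1&2&1&2&3\\ \hline
\br{(pN-1)/4}&5&5&5&6&13&7&13&21\\ \hline
\br{(p-1)N/5}&3&4&5&5&9&5&11&15\\ \hline
\end{array}\]

(iii) To pass from $(2,4,5,b)$ to $(2,4,6,b)$ with $b\le10$, take $p=6$, $a=4$ and $H=k\A_{b-1}$. Put $\ell=\sum_s\ell_s\ge5N$. It suffices to show that $\kappa_4+\br{\ell/10}\ge4N$. We always have $\br{\ell/10}\ge N$ and $\kappa_4\ge\br{(6N-1)/4}\ge3N-1$, and in each case one of these bounds improves by one.
\begin{itemize}
\item If $N$ is odd, then $\br{(6N-1)/4}=3N$.
\item If $N$ is even and $\ell>5N$, then $\br{\ell/10}\ge N+1$.
\item If $\ell=5N$, then every $\ell_s$ equals $5$, and so $\kappa_4\ge N\br{5/4}=3N$.
\end{itemize}

(iv) For $(3,3,3,p)$ take $a=3$ and $H=k\mathbb D_4$. The left side of \eqref{star} is at least
\[\frac{2pN}3-1+\frac{(p-1)N-2}3=(p-2)N+\frac{5(N-1)}3,\]
so induction on $p$ applies.

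(v) To pass from $(3,3,3,a)$ to $(3,3,4,a)$ with $a\le7$, take $p=4$ and $H=k\mathbb D_4$. Then $\br{(4N-1)/a}\ge8N/7-1>N-1$ and $\beta(3N)=N$, which gives \eqref{star}.

(vi) It remains to pass from $(2,3,7,b)$ to $(2,3,8,b)$ with $b\le14$, and from $(3,3,4,7)$ to $(3,3,4,8)$. Take $p=8$ and $a=3$, with $H=k\A_{b-1}$ and $H=k\mathbb E_6$ respectively. In both cases $\beta(7N)\ge N$ and $\br{(8N-1)/3}\ge16N/3-1>5N-1$, which gives \eqref{star}.
\end{proof}

\subsection{Five weights}

For $n=5$ we no longer have the tensor product description of $A^{\rm CM}$, and we work directly with the shifts of the residue field. Let $\L'\subset\L$ be the subgroup generated by $\x_1,\ldots,\x_4$. Let $(R^-,\L^-)$ be obtained by lowering $p_5$ by one, where a weight equal to one is omitted.

\begin{lemma}\label{lower weight}
Put $\cS=\thick\{k(\y)\mid\y\in\L'\}$. Then $(\underline{\CM}^{\L}R)/\cS\simeq\underline{\CM}^{\L^-}R^-$.
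\end{lemma}

\begin{proof}
Define an exact functor $\md^{\L}R\to\md^{\L^-}R^-$ by deleting the components of degree in $\L'$. The fifth variable of $R^-$ acts by $X_5^2$ across the deleted components, and by $X_5$ elsewhere. Viewing graded modules as $\L'$-graded modules over the covering of $R$ \cite[\S2.2]{HIMO}, this functor is multiplication by an idempotent. So it is a Serre quotient functor, with kernel $\md^{\L'}(R/(X_5))$. By \cite[3.2]{Mi} it induces a Verdier quotient functor on bounded derived categories.

It sends free modules to free modules, and every free module arises in this way. Hence $\underline{\CM}^{\L^-}R^-$ is the quotient of $\underline{\CM}^{\L}R$ by the thick subcategory generated by $\md^{\L'}(R/(X_5))$. The ring $R/(X_5)$ is a GL complete intersection and is perfect over $R$. So this subcategory is $\cS$ by Theorem~\ref{known}(a).
\end{proof}

\begin{proposition}\label{five}
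The ring $\Gamma(A^{\rm CM})$ is layered for the weights $(2,2,2,2,p)$ and $(2,2,2,3,3)$.
\end{proposition}

\begin{proof}
Lowering weights leads from $(2,2,2,3,3)$ to $(2,2,2,2,3)$, and from $(2,2,2,2,p)$ eventually to $(2,2,2,2)$, which is covered by Proposition~\ref{four}. By Lemmas~\ref{induction} and \ref{lower weight}, it suffices to find a finite set $Z\subset\L'$ such that the objects $k(-\z)$ with $\z\in Z$ generate $\cS$ and satisfy the assumption of Lemma~\ref{cycles}.

A \emph{step} from $\z$ to $\z\,'$ is a non-zero morphism $k(-\z)\to k(-\z\,'-\ell\w)[j]$ with $\ell\ge0$. Its \emph{value} is $v=1-j+h(\z\,')-h(\z)$. We must show that every cycle of steps in $Z$ has positive total value. Lemma~\ref{Tate} gives two types of steps. Put $\varepsilon=1$ if $5\in I$, and $\varepsilon=0$ otherwise. The congruences below are obtained by reducing modulo $\L'$.
\[\begin{array}{llll}
(1)&\z\,'=\z-\ell\w+\vec u,&v=1+\ell\phi-e(I),&\ell\equiv-\varepsilon\pmod{p_5},\\
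(2)&\z\,'=\z-(\ell+1)\w-\vec u,&v=(\ell+1)\phi-1+e(I),&\ell+1\equiv\varepsilon\pmod{p_5}.
\end{array}\]
Since $e(I)\le e(\{1,\ldots,5\})=1-\phi$, every step of type (1) has positive value.

(i) For the weights $(2,2,2,2,p)$, take $Z=\{0,\x_1,\ldots,\x_4,\c\}$. It generates $\cS$ by Theorem~\ref{known}(a) for $R/(X_5)$. A step of type (2) with $\ell=0$ would give $\c-\w\ge0$, which is false because $\c-\w=\sum_i\x_i-\c$. A step of type (2) with $\ell>0$ has $\ell+1\ge p$. Since $\phi=2/p$, its value is at least one. So all steps have positive value.

(ii) For the weights $(2,2,2,3,3)$, let $\L''$ be the subgroup generated by $\x_1,\x_2,\x_3$. Put
\[Z_0=\{0<\x_1<\c<\c+\x_2<\c+\x_2+\x_3\},\qquad Z_t=Z_0+t(\x_4+3\c),\]
and $Z=Z_0\cup Z_1\cup Z_2$.

We first check generation. For distinct $i,j\le3$, the module $k[X_i,X_j]/(X_i^2,X_j^2)$ is the quotient of $R$ by the regular sequence formed by the other three variables. So it is perfect. Hence among the simple modules in degrees $\y$, $\y+\x_i$, $\y+\x_j$ and $\y+\x_i+\x_j$, any three generate the fourth. Starting from $Z_0$ we obtain in turn the degrees $\c+\x_3$, then $\x_1+\x_2$ and $\x_1+\x_3$, and then $\x_2$ and $\x_3$. By Theorem~\ref{known}(a) for $R/(X_4,X_5)$, we obtain all degrees in $\L''$. The sets $Z_0,Z_1,Z_2$ lie in the three cosets of $\L''$ in $\L'$, so $Z$ generates $\cS$.

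Next we compute values. We have $\phi=1/3$ and $e(I)=\#(I\cap\{4,5\})/3$. Put $\vec s=\x_1+\x_2+\x_3-\c$. Then $h(\vec s)=1$, $\w=\vec s-\x_4-\x_5$ and $3\w=-\vec s$. By the congruences, all steps of type (1), and all steps of type (2) with $\ell\ge3$, have value at least $2/3$. The other steps raise the height by at most one. The steps of non-positive value are the following, where $\vec u\,'\in\L''$ and $\vec u\,'\ge0$:
\[\begin{array}{ll}
\z\,'=\z+\x_4-\vec s-\vec u\,'&\mbox{of value }-1/3,\\
\z\,'=\z\pm\vec s-\vec u\,'&\mbox{of value }0.
\end{array}\]
A step of value $-1/3$ passes to the next coset and lowers the height, so it goes from $Z_2$ to $Z_0$. To return to $Z_2$, a cycle must use a step which raises the height by more than one, and such a step has value at least $2/3$. Hence every cycle containing a step of negative value has positive total value.

A step of value $0$ stays in one of the totally ordered sets $Z_t$. Since $\pm\vec s\not\ge0$, it satisfies $\z\,'<\z$. So no cycle consists only of such steps, and the proof is complete.
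\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
The cases $n\le3$ and $(3,3,5,5)$ are treated in \cite[\S3.4]{HIMO}. All other weights in the list are Fano, so we conclude by Propositions~\ref{four} and \ref{five} and Theorem~\ref{layered implies finite}.
\end{proof}

\section{An obstruction to non-commutative crepant resolutions}

A tilting bundle forces Hochschild homology to vanish in negative degrees, a fact exploited by Buchweitz-Hille \cite{BH}. In this section we apply the same principle to Hochschild homology twisted by an automorphism. The twist detects the fixed locus of the automorphism.

\begin{theorem}\label{obstruction}
Let $S=\bigoplus_{\ell\ge0}S_\ell$ be a finitely generated normal Gorenstein domain of dimension three with $S_0=k$, and assume that $S$ has an NCCR. Let $\sigma\in\Gm$ act non-trivially on $X=\Spec S$, and let $F\subset X$ be a prime divisor which is fixed pointwise by $\sigma$. Then the normalization of $F$ has rational singularities.
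\end{theorem}

By Van den Bergh's theorem \cite[6.3.1]{V}, an NCCR in dimension three gives a projective crepant resolution $\rho\colon Y\to X$ with a tilting bundle $\TT$. The NCCR is not assumed to be graded, so we need the following observation. Let $o\in X$ be the vertex.

\begin{lemma}\label{invariance}
The action of $\Gm$ lifts to $Y$. For each $g\in\Gm$, we have $g^*\TT\in\add\TT$ over a neighbourhood of $o$.
\end{lemma}

\begin{proof}
The exceptional divisors of $\rho$ are precisely the exceptional divisorial valuations of discrepancy zero over $X$. The divisible group $k^\times$ permutes this finite set, so it fixes each element. Take a $\rho$-ample divisor $L$. Every divisor class on $X$ contains a $\Gm$-invariant divisor, so we may assume that $\rho_*L$ is invariant. Then each $H^0(Y,mL)$ is a $\Gm$-stable submodule of $H^0(X,m\rho_*L)$. Thus $\Gm$ acts on $Y=\operatorname{Proj}\bigoplus_mH^0(Y,mL)$.

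Now restrict to $Y\times_X\Spec\OO_{X,o}$. By semicontinuity, $\TT\oplus g^*\TT$ has no positive self-extensions for all $g$ in an open neighbourhood of $1$. Since $\TT$ is tilting, $g^*\TT\in\add\TT$ for these $g$. The set of $g$ with $g^*\TT\in\add\TT$ is closed under products and contains a dense open subset. So it is all of $\Gm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstruction}]
Since $\sigma$ fixes a point other than $o$, it has finite order. By Lemma~\ref{invariance}, there is a $\sigma$-stable affine neighbourhood $X'$ of $o$ such that $\sigma^*\TT\in\add\TT$ on $Y'=\rho^{-1}(X')$. Put $\Lambda=\End_{Y'}(\TT)$. Under the derived equivalence between $Y'$ and $\Lambda$, the functor $\sigma^*$ corresponds to the bimodule $\RHom_{Y'}(\TT,\sigma^*\TT)$, which is concentrated in degree zero.

Morita invariance of Hochschild homology with coefficients, together with the orbifold Hochschild-Kostant-Rosenberg isomorphism \cite{ACH}, gives
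\[\Lambda\otimes^{\mathbf L}_{\Lambda^{\rm e}}\RHom_{Y'}(\TT,\sigma^*\TT)\simeq\bigoplus_q\mathbf R\Gamma(Y'^\sigma,\Omega^q_{Y'^\sigma})[q].\]
The left side is $0$-connective, and therefore $H^1(Y'^\sigma,\OO)=0$.

The fixed locus $Y'^\sigma$ is smooth of dimension at most two. So the strict transform $\widetilde F$ of $F\cap X'$ is one of its connected components. Thus $\widetilde F$ is a resolution of $F\cap X'$ with $H^1(\widetilde F,\OO)=0$. Finally, $F$ is a component of $X^\sigma$, so it is $\Gm$-stable. Its normalization is a positively graded normal surface, whose only possible singular point lies over $o$. The assertion follows.
\end{proof}

\section{The classification}

We now combine the results above.

\begin{theorem}\label{classification}
Let $d=2$, and assume that $(R,\L)$ is not Calabi-Yau. The conditions {\rm(a)--(e)} of Theorem~\ref{main} are equivalent, and Corollary~\ref{72} holds.
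\end{theorem}

Two lemmas are still needed. Recall from \cite[\S3.4]{HIMO} that $R^{(\w)}$ is a normal Gorenstein domain of dimension three with $a$-invariant $\w$. It is the invariant ring of the finite group dual to $\L/\Z\w$, which acts on $\Spec R$ freely in codimension one.

\begin{lemma}\label{VB to NCCR}
If $\X$ is $2$-VB finite, then $R^{(\w)}$ has an NCCR.
\end{lemma}

\begin{proof}
Let $\UU\subset\vect\X$ be $2$-cluster tilting, with finitely many indecomposable objects up to degree shift. By \cite[\S4.2]{HIMO} we have $\UU(\w)=\UU$, and every vector bundle has a resolution of length one by objects in $\UU$. Since $\L/\Z\w$ is finite, $\UU=\add\{V(\ell\w)\mid\ell\in\Z\}$ for some $V$. Let $M$ be the reflexive graded $R$-module corresponding to $V$. Freeness in codimension one gives
\[\Pi:=\bigoplus_{\ell\in\Z}\Hom_{\X}(V,V(\ell\w))=\End_{R^{(\w)}}(M^{(\w)}).\]
This module is reflexive, and its second local cohomology at the vertex is $\bigoplus_\ell\Ext^1_{\X}(V,V(\ell\w))=0$. So it is Cohen-Macaulay.

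A second syzygy of a finitely generated graded $\Pi$-module has the form $\bigoplus_\ell\Hom_{\X}(V,K(\ell\w))$, where $K$ is the kernel of a morphism in $\UU$. The sheaf $K$ is reflexive on the smooth two-dimensional stack $\X$, so it is a vector bundle. Take a resolution $0\to U_1\to U_0\to K\to0$ with $U_i\in\UU$. It stays exact under $\Hom_{\X}(\UU,-)$ because $\Ext^1_{\X}(\UU,U_1)=0$. Hence $\Pi$ has graded global dimension at most three, and so it has finite global dimension.
\end{proof}

For $\ell\ge0$, put
\[\gamma(\ell)=\sum_{j=1}^n\lfloor\ell/p_j\rfloor-(n-3)\ell.\]
This is the coefficient of $\c$ in the normal form of $-\ell\w$. The coefficient of $\x_j$ is the residue of $\ell$ modulo $p_j$.

\begin{lemma}\label{divisors}
Assume that $(R,\L)$ is Fano, and give $R_{-\ell\w}$ the degree $\ell$. Put $F_i=\Spec\,(R/(X_i))^{(\w)}$.
\begin{itemize}
\item[(a)] $F_i$ is a normal prime divisor of $\Spec R^{(\w)}$. A primitive $p_i$-th root of unity in $\Gm$ acts non-trivially on $R^{(\w)}$ and fixes $F_i$ pointwise.
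\item[(b)] $F_i$ has rational singularities if and only if $\gamma(\ell)\ge-1$ for all $\ell\ge0$ divisible by $p_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The ring $R/(X_i)$ is a two-dimensional GL complete intersection. It has at most an isolated singularity \cite[\S2.2]{HIMO}, so it is a normal domain. The same then holds for its invariant ring $(R/(X_i))^{(\w)}$. If $p_i\nmid\ell$, then $R_{-\ell\w}\subset(X_i)$. Moreover $R_{-\ell\w}\ne0$ for all $\ell\gg0$. This gives the remaining assertions.

(b) By Watanabe's criterion \cite{W}, $F_i$ has rational singularities if and only if the second local cohomology of its coordinate ring vanishes in all degrees $\ell\ge0$. The ring $R/(X_i)$ is free over the polynomial ring $C=k[T_0,T_1,T_2]/(\ell_i)$ in two variables, with basis the monomials $\prod_{j\ne i}X_j^{a_j}$ for $0\le a_j<p_j$. So its second local cohomology in degree $-\ell\w$ is zero if $p_i\nmid\ell$, and is $H^2_{C_+}(C)_{\gamma(\ell)}$ otherwise. The latter is non-zero exactly when $\gamma(\ell)\le-2$.
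\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
The implications (e)$\Rightarrow$(a)$\Rightarrow$(b)$\Rightarrow$(c) are Theorem~\ref{existence}, Theorem~\ref{known}(d) and Lemma~\ref{VB to NCCR}.

(c)$\Rightarrow$(d) By \cite[6.3.1]{V}, the Gorenstein ring $R^{(\w)}$ has a crepant resolution, and hence rational singularities. So its $a$-invariant $\w$ has negative height \cite{W}, that is, $(R,\L)$ is Fano. The rest follows from Theorem~\ref{obstruction} and Lemma~\ref{divisors}(a).

(d)$\Rightarrow$(e) The Fano condition is $\sum_i1/p_i>n-3$. Its solutions which do not appear in (e) are listed below. In each row, $\ell$ is divisible by one of the weights and $\gamma(\ell)=-2$. So (d) fails by Lemma~\ref{divisors}(b).
\[\begin{array}{|c|c|c||c|c|c|}\hline
\mbox{weights}&\mbox{range}&\ell&\mbox{weights}&\mbox{range}&\ell\\ \hline
(2,3,7,p)&21\le p\le41&20&(2,4,7,p)&7\le p\le9&6\\
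(2,3,8,p)&15\le p\le23&14&(2,5,5,p)&5\le p\le9&4\\
(2,3,9,p)&9\le p\le17&8&(2,5,6,p)&6\le p\le7&4\\
(2,3,10,p)&10\le p\le14&8&(3,3,4,p)&9\le p\le11&8\\
(2,3,11,p)&11\le p\le13&8&(3,3,5,p)&6\le p\le7&5\\
(2,4,5,p)&15\le p\le19&14&(3,4,4,p)&4\le p\le5&3\\
(2,4,6,p)&p=11&10&(2,2,2,3,p)&4\le p\le5&3\\ \hline
\end{array}\]

The table contains $72$ weight types. By \cite[\S\S3.4, 6.2]{HIMO}, a $2$-tilting object in $\underline{\CM}^{\L}R$ implies (a), and a $2$-tilting bundle on $\X$ implies (b). This proves Corollary~\ref{72}.
\end{proof}

\end{document}
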